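\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Periodic generalized Benjamin--Ono equations]{On the global existence of periodic solutions to generalized Benjamin--Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global well-posedness in $H^s(\T)$, $s\geq 2/3$, is proved for generalized Benjamin--Ono equations with a defocusing polynomial nonlinearity of any degree. The same holds for every polynomial nonlinearity if the data are small in the energy space. In particular, smooth solutions stay smooth for all times. Global solutions are also constructed in the energy space $H^{1/2}(\T)$. The proof combines frequency dependent time localization with a modified energy. A gauge transform lowers the threshold for uniqueness from $3/4$ to $2/3$.
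\end{abstract}

\maketitle

\section{Introduction}

This article concerns real-valued solutions to
\begin{equation}\label{eq:gBO}
\left\{\begin{array}{cl}
\partial_t u &= \partial_x\big(D^\alpha u+f(u)\big),\quad (t,x)\in\R\times\T,\\
u(0)&=u_0,
\end{array}\right.
\end{equation}
where $\T=\R/(2\pi\Z)$, $D=|\partial_x|$, $1\le\alpha\le2$, and $f$ is a real polynomial of degree $k+1\ge2$. Our main interest is the case $\alpha=1$, the generalized Benjamin--Ono equation. For $f(u)=\pm u^{k+1}$, the problem on the line is invariant under $u\mapsto\lambda^{\alpha/k}u(\lambda^{\alpha+1}t,\lambda x)$, so the critical regularity is $1/2-\alpha/k$.

Smooth solutions conserve the mean, the $L^2$-norm and the energy
\[
E[u]=\int_\T \frac12|D^{\alpha/2}u|^2+F(u)\,dx,\qquad F'=f .
\]
We call $f$ \emph{defocusing} if it has odd degree and positive leading coefficient. The conserved quantities bound the $H^{\alpha/2}$-norm under the following condition, in which $\varepsilon_0=\varepsilon_0(f,\alpha)>0$ is small:
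\begin{equation}\label{eq:G}
f\text{ is defocusing,}\qquad\text{or}\qquad \|u_0\|_{H^{\alpha/2}}\le\varepsilon_0 .
\end{equation}

We recall the work closest to ours, first for $\alpha=1$. On the line, local smoothing gives well-posedness in the energy space for power nonlinearities, see \cite{Vento} and the references therein. For scattering in the defocusing dispersion generalized case see \cite{CLS}. On the circle there is no local smoothing. The Benjamin--Ono equation itself ($k=1$) is globally well-posed in $L^2(\T)$ by Molinet \cite{Molinet}, and for $s>-1/2$ by G\'erard, Kappeler and Topalov \cite{GKT}. The modified equation ($k=2$) is well-posed in $H^{1/2}(\T)$ by Guo, Lin and Molinet \cite{GLM}. Schippa \cite{SchippaMBO} proved a priori estimates for it when $s>1/4$.

For $k\ge3$ the periodic local theory does not reach the energy space. Molinet and Ribaud \cite{MR} proved local well-posedness in $H^1(\T)$. Kim and Schippa \cite{KS} lowered this to $s\ge3/4$, and proved local existence and a priori estimates for $s>1/2$. They also obtained global existence for small data when the nonlinearity is quartic. Molinet and Tanaka \cite{MT1,MT2} proved unconditional local well-posedness of \eqref{eq:gBO} for $s\ge1-\alpha/4$, $s>1/2$, which gives global results if $\alpha\ge4/3$. To our knowledge it has remained open whether smooth periodic solutions to the generalized Benjamin--Ono equation with $k\ge4$ are global, even if $f$ is defocusing and the data are small.

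The purpose of this article is to answer this question and to improve the local theory. We use the method by which Schippa \cite{Schippa} treated the periodic modified KdV equation. Interactions are estimated on time intervals that shrink with the frequency, as in \cite{KTz,BGT,IKT}. The energy is propagated with frequency localized symbols, as in \cite{KTa}. It is corrected by a differentiation by parts, as in \cite{CKSTT}, but only above a frequency threshold $M$, so that the boundary terms are small. Roughly speaking, we show for $s\ge1/2$ that
\begin{equation}\label{eq:rough}
\sup_{[0,T]}\|u\|_{H^s}^2\lesssim\|u_0\|_{H^s}^2+C\Big(\sup_{[0,T]}\|u\|_{H^{1/2}}\Big)\,\big(TM^2+M^{-1/2}\big)\sup_{[0,T]}\|u\|_{H^s}^2 .
\end{equation}
The method was applied to generalized Benjamin--Ono equations in \cite{KS}. What is new in \eqref{eq:rough} is that the constant depends only on the $H^{1/2}$-norm.

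There are two obstacles at this endpoint. The space $H^{1/2}$ does not embed into $L^\infty$, so each low frequency factor may cost a power of a logarithm. Moreover, the short-time estimates for resonant interactions of five or more waves have no room to absorb such a loss. We show that the supremum of the low frequencies over a short time interval has bounded moments of all orders, when averaged over the intervals (Lemma \ref{lem:moments}). This removes the logarithms for every degree of the nonlinearity.

\begin{theorem}\label{thm:GWP}
Let $\alpha=1$, $s\ge2/3$ and $R>0$. There is $T=T(f,R)>0$ such that for every $u_0\in H^s(\T)$ with $\|u_0\|_{H^{1/2}}\le R$, \eqref{eq:gBO} has a solution $u\in C([-T,T],H^s)$. It is unique in $L^\infty([-T,T],H^{2/3})$ and depends continuously on $u_0\in H^s$.

Under \eqref{eq:G} these statements hold for every $T>0$, and
\begin{equation}\label{eq:exp}
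\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s},\qquad t\in\R,
\end{equation}
where $C$ depends only on $f$, $s$ and $R$.
\end{theorem}

Existence and a priori estimates hold down to $H^{1/2}$, and for all $\alpha$. As in \cite{GuoOh,Schippa}, the solutions are strong limits of smooth solutions.

\begin{theorem}\label{thm:existence}
Let $1\le\alpha\le2$, $s\ge1/2$ and $u_0\in H^s(\T)$. There are a time $T=T(f,\alpha,\|u_0\|_{H^{1/2}})>0$ and a solution $u$ to \eqref{eq:gBO} which is a limit of smooth solutions in $C([-T,T],H^s)$. It satisfies
\[
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C(f,\alpha,s,\|u_0\|_{H^{1/2}})\|u_0\|_{H^s}.
\]
If $s\ge\alpha/2$ and \eqref{eq:G} holds, there is such a solution in $C(\R,H^s)$. It conserves the energy and satisfies \eqref{eq:exp} with $C=C(f,\alpha,s,\|u_0\|_{H^{\alpha/2}})$. Smooth data satisfying \eqref{eq:G} have global smooth solutions.
\end{theorem}

For $1<\alpha<4/3$, Theorem \ref{thm:existence} shows that the local solutions of \cite{MT2} in $H^s$, $s\ge1-\alpha/4$, are global under \eqref{eq:G}. For $\alpha=1$ we do not prove uniqueness in the range $1/2\le s<2/3$.

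The article is organized as follows. Section \ref{sec:notation} fixes notation. In Section \ref{sec:proof} we deduce the theorems from an energy estimate and a uniqueness statement. Section \ref{sec:multilinear} contains estimates for the linear equation and a calculus for multilinear symbols. Short-time estimates for solutions are proved in Section \ref{sec:shorttime}, the energy estimate in Section \ref{sec:energy}, and uniqueness in Section \ref{sec:differences}.

\section{Notation and Basic Properties of Function Spaces}\label{sec:notation}

We write $\hat u(\xi)=\frac1{2\pi}\int_\T e^{-ix\xi}u\,dx$, $\|\cdot\|_p=\|\cdot\|_{L^p(\T)}$, and
\[
\omega(\xi)=\xi|\xi|^\alpha,\qquad \cL=\partial_t-\partial_xD^\alpha .
\]
Set $\rho=2^{1/8}$. The letters $K,L,N$ range over $\{1,\rho,\rho^2,\dots\}$. We take a ratio smaller than $2$ in order to have
\begin{equation}\label{eq:rho}
3\rho^{-3}-2\rho>1/10 .
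\end{equation}
Let $\chi\ge0$ be smooth, even and supported in $\{\rho^{-1}\le|\xi|\le\rho\}$, with $\sum_N\chi(\xi/N)=1$ for $|\xi|\ge1$. Let $P_N$ and $P_N^\pm$ have the symbols $\chi(\xi/N)$ and $1_{\pm\xi>0}\,\chi(\xi/N)$. We put $u_N=P_Nu$ and $u_{\le r}=\sum_{N\le r}u_N$.

A function \emph{has frequency $N$} if its Fourier support lies in $\{\rho^{-1}N\le|\xi|\le\rho N\}$. Such a function satisfies Bernstein's inequality $\|v\|_\infty\lesssim N^{1/2}\|v\|_2$. Smooth multipliers at scale $N$ act boundedly on it in every $L^p$. In particular, $P_N^\pm u$ inherits all bounds for $u_N$.

For a time interval $I$ we use the short-time norm
\[
\|v\|_{Y(I)}=\|v\|_{L^\infty_IL^2}+\|\cL v\|_{L^1_IL^2}.
\]
Let $\cI_N$ be the partition of $[0,1]$ into $\lceil N^\alpha\rceil$ intervals of equal length. Then $N^{-\alpha}/2\le|I|\le N^{-\alpha}$ for $I\in\cI_N$.

For $\sigma\ge1$, a positive sequence $a$ is \emph{$\sigma$-admissible} if $\rho\le a(\rho N)/a(N)\le\rho^\sigma$ for all $N$. We set
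\[
\|u\|_{H^a}^2=|\hat u(0)|^2+\sum_Na(N)\|u_N\|_2^2 .
\]
The choice $a(N)=N^{2s}$, $s\ge1/2$, gives a norm equivalent to that of $H^s$.

The symmetry $(t,x)\mapsto(-t,-x)$ allows us to consider positive times only. Subtracting the conserved mean $c$ replaces $f$ by $f(\cdot+c)$, whose coefficients are bounded in terms of $f$ and $\|u_0\|_2$. In Sections \ref{sec:shorttime}--\ref{sec:differences} we therefore assume that the solutions have mean zero.

We use the classical consequence of the energy method that smooth data have a unique maximal smooth solution, which continues as long as its $H^2$-norm stays bounded (cf.\ \cite{ABFS}).

\section{Proof of Theorems \ref{thm:GWP} and \ref{thm:existence}}\label{sec:proof}

We rely on two propositions, which are proved in Sections \ref{sec:energy} and \ref{sec:differences}.

\begin{proposition}\label{prop:propagation}
Let $\sigma\ge1$ and $R>0$. There are $C_\sigma$, depending only on $\sigma$, and $T_0=T_0(f,\alpha,\sigma,R)\in(0,1]$ with the following property. If $u$ is a smooth solution on $[0,T]$, $T\le T_0$, and $\sup_{[0,T]}\|u\|_{H^{1/2}}\le R$, then
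\[
\sup_{[0,T]}\|u\|_{H^a}\le C_\sigma\|u_0\|_{H^a}
\]
for every $\sigma$-admissible $a$.
\end{proposition}

\begin{proposition}\label{prop:uniqueness}
Let $\alpha=1$. Two distributional solutions to \eqref{eq:gBO} in $L^\infty([0,T_1],H^{2/3})$ with the same initial value coincide.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
We first consider smooth solutions. As long as $\|u(t)\|_{H^{1/2}}\le R$, iterating Proposition \ref{prop:propagation} gives
\begin{equation}\label{eq:iterated}
\|u(t)\|_{H^a}\le Ce^{Ct}\|u_0\|_{H^a},\qquad C=C(f,\alpha,\sigma,R).
\end{equation}
Taking $a(N)=N^4$, we see that a smooth solution continues as long as its $H^{1/2}$-norm is bounded.

Next take $a(N)=N$. Proposition \ref{prop:propagation} then bounds $\|u(t)\|_{H^{1/2}}$ by $C_0\|u_0\|_{H^{1/2}}$, with an absolute constant $C_0\ge1$. If $\|u_0\|_{H^{1/2}}\le R_0$, a continuity argument with $R=2C_0R_0$ shows that the solution exists and satisfies \eqref{eq:iterated} up to a time $T(f,\alpha,R_0)>0$.

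Under \eqref{eq:G}, the $H^{\alpha/2}$-norm is bounded for all times in terms of its initial value. In the defocusing case this holds because $F$ is bounded from below. For small data we normalize $F(0)=f(0)=0$ and use a continuity argument together with
\[
\Big|\int_\T F(u)\,dx\Big|\lesssim\|u\|_2^2+\|u\|_{H^{1/2}}^3+\|u\|_{H^{1/2}}^{k+2}.
\]
Hence smooth solutions are global, and \eqref{eq:iterated} holds for all $t\geq0$.

We turn to compactness. Let $\mathcal K$ be a set of smooth data which is precompact in $H^s$. Choose $K_1<K_2<\dots$ such that $\sum_{N\ge K_j}N^{2s}\|P_Nu_0\|_2^2\le\rho^{-2j}$ for all $u_0\in\mathcal K$, and set
\[
a(N)=N^{2s}\rho^{\#\{j:\,K_j\le N\}}.
\]
This weight is $(2s+1)$-admissible, $\mathcal K$ is bounded in $H^a$, and $H^a$ embeds compactly into $H^s$. By \eqref{eq:iterated} the solutions are bounded in $H^a$ on the time intervals found above. Their time derivatives are bounded in $H^{-3}$. By the Arzel\`a--Ascoli theorem they form a precompact subset of $C([-T,T],H^s)$.

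We apply this to the Fourier truncations of $u_0\in H^s$, using a diagonal argument in the global case. Since $H^{1/2}\subset L^p$ for all $p<\infty$, any limit solves \eqref{eq:gBO}. It inherits the a priori estimates and, if $s\ge\alpha/2$, the conservation of energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
Existence and \eqref{eq:exp} are contained in Theorem \ref{thm:existence}, and uniqueness is Proposition \ref{prop:uniqueness}. Let $u_0^n\to u_0$ in $H^s$, all data satisfying the hypotheses. The set of all Fourier truncations of all $u_0^n$ is precompact in $H^s$. By the previous proof, the solutions $u^n$ lie in a compact subset of $C([-T,T],H^s)$. Every limit point solves \eqref{eq:gBO} with datum $u_0$, so it equals $u$.
\end{proof}

\section{Multilinear estimates}\label{sec:multilinear}

\subsection{Estimates on short time intervals}
The estimates in this subsection are known, see \cite{Bourgain,BGT,KTz,MV}. We include the short proofs. They use the following consequence of Hilbert's inequality \cite{MoVa}: if the real numbers $\theta_j$ are $\delta$-separated, then
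\begin{equation}\label{eq:sieve}
\int_I\Big|\sum_jc_je^{it\theta_j}\Big|^2dt\lesssim(|I|+\delta^{-1})\sum_j|c_j|^2 .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $v$ and $v'$ have frequencies $K$ and $K'\le\rho^{-3}K$, and let $|I|\le K^{-\alpha}$. Then
\begin{align}
\|v\|_{L^4_IL^\infty}&\lesssim K^{(1-\alpha)/4}\|v\|_{Y(I)},\label{eq:strichartz}\\
\|vv'\|_{L^2_IL^2}&\lesssim K^{-\alpha/2}\|v\|_{Y(I)}\|v'\|_{Y(I)}.\label{eq:bilinear}
\end{align}
For any interval $J\subset[0,1]$,
\begin{equation}\label{eq:KT}
\|v\|_{L^4_JL^\infty}\lesssim K^{1/4}\big(\|v\|_{L^\infty_JL^2}+K^{-1}\|\cL v\|_{L^4_JL^2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to prove \eqref{eq:strichartz} and \eqref{eq:bilinear} for free solutions. We may also fix the signs of the frequencies.

For $0<|t|\le K^{-\alpha}$, van der Corput's second derivative test gives
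\[
\Big|\sum_{\rho^{-1}K\le\pm\xi\le\rho K}e^{i(x\xi+t\omega(\xi))}\Big|\lesssim K(|t|K^{\alpha-1})^{1/2}+(|t|K^{\alpha-1})^{-1/2}\lesssim(|t|K^{\alpha-1})^{-1/2}.
\]
Then \eqref{eq:strichartz} follows from the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality.

For \eqref{eq:bilinear}, fix the output frequency $\xi$. The frequency $\xi_1$ of $v$ ranges over an interval on which $\omega(\xi_1)+\omega(\xi-\xi_1)$ has derivative $\gtrsim K^\alpha$. We apply \eqref{eq:sieve} and sum over $\xi$.

For \eqref{eq:KT}, sum the fourth power of \eqref{eq:strichartz} over the intervals $I\cap J$, $I\in\cI_K$. Use $\|\cL v\|_{L^1_IL^2}\le|I|^{3/4}\|\cL v\|_{L^4_IL^2}$ and $\alpha\ge1$.
\end{proof}

\begin{lemma}\label{lem:L4}
If $(\partial_t+i\partial_x^2)V=G$ on $I\times\T$ and $|I|\le\tau\le1$, then
\[
\|V\|_{L^4(I\times\T)}\lesssim\tau^{1/8}\big(\|V\|_{L^\infty_IL^2}+\|G\|_{L^1_IL^2}\big).
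\]
\end{lemma}

\begin{proof}
We may assume $G=0$ and $\|V\|_2=1$. Expand $\||V|^2\|_{L^2(I\times\T)}^2$ in the frequency $\xi$ of $|V|^2$. Each $|\xi|\le\tau^{-1/2}$ contributes $O(\tau)$. For larger $|\xi|$, the phases $\xi_1^2-(\xi_1-\xi)^2$ are $2|\xi|$-separated. By \eqref{eq:sieve} these frequencies contribute $O(\tau^{1/2})$ in total.
\end{proof}

\subsection{Multilinear symbols}
Let $3\le d\le k+2$. A \emph{block} is a non-empty set
\[
\cB=\Big\{\xi\in\R^d:\ \sum_j\xi_j=0,\quad\rho^{-1}N_j\le\iota_j\xi_j\le\rho N_j\ \text{ for all }j\Big\},
\]
where $N_1\ge\dots\ge N_d$ and $\iota_j\in\{\pm\}$. Necessarily $N_2\ge N_1/(2k+4)$. For $j>d$ we set $\xi_j=0$ and $N_j=0$. For functions $v_j$ in the range of $P^{\iota_j}_{N_j}$, define
\[
\Lambda(\mu;v_1,\dots,v_d)=\sum_{\xi\in\cB\cap\Z^d}\mu(\xi)\prod_j\hat v_j(\xi_j).
\]

We write $\mu\in\cS(A)$ if $\mu$ is the restriction to $\cB$ of a real function on $\R^d$ satisfying $|\partial^\beta\mu|\lesssim_\beta A\prod_jN_j^{-\beta_j}$. These classes are compatible with sums and products. If $\mu\in\cS(A)$ and $|\mu|\gtrsim A$ on $\cB$, then $1/\mu\in\cS(1/A)$. To see this, compose $\mu/A$ with a smooth function which equals $1/x$ away from the origin.

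If $\mu\in\cS(A)$, a smooth cutoff and Fourier inversion give $\mu(\xi)=\int e^{iy\cdot\xi}\kappa(y)\,dy$ on $\cB$, with $\|\kappa\|_{L^1(\R^d)}\lesssim A$. Hence
\begin{equation}\label{eq:separation}
\Lambda(\mu;v_1,\dots,v_d)=\frac1{2\pi}\int_{\R^d}\kappa(y)\int_\T\prod_jv_j(x+y_j)\,dx\,dy .
\end{equation}
All norms that we use are translation invariant. So $\Lambda(\mu;\cdot)$ obeys $A$ times any of our bounds for the integral of the product.

Let $m$ be positive and non-decreasing on $(0,\infty)$, with $m(2r)\lesssim m(r)$. An odd real function $\phi$ is \emph{controlled by $m$} if $|\phi^{(j)}(\xi)|\lesssim_jm(|\xi|)|\xi|^{1-j}$ for $\xi\ne0$ and $j\ge0$. For example, $\omega$ is controlled by $r^\alpha$. Put
\[
\phi[x,y]=\frac{\phi(x)-\phi(y)}{x-y},\qquad \phi[x,x]=\phi'(x),\qquad \Psi_\phi=\sum_{j=1}^d\phi(\xi_j),\qquad\Omega=\Psi_\omega .
\]
We have $\phi(\xi_j)\in\cS(m(N_j)N_j)$, and
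\begin{equation}\label{eq:divided}
\phi[\xi_i,-\xi_j]\in\cS(m(N_i))\qquad(i<j,\ i\le d).
\end{equation}
Indeed, if $\xi_i$ and $-\xi_j$ have the same sign and $N_j\ge\rho^{-2}N_i$, we write the quotient as an average of $\phi'$. In all other cases $|\xi_i+\xi_j|\sim N_i$. As a consequence,
\begin{equation}\label{eq:Psi}
\Psi_\phi=-(\xi_3+\dots+\xi_d)\,\phi[\xi_1,-\xi_2]+\sum_{j\ge3}\phi(\xi_j)\in\cS(m(N_1)N_3).
\end{equation}

Finally, differentiation by parts will be carried out with the identity
\begin{equation}\label{eq:NF}
i\Lambda(\lambda\Omega;v_1,\dots,v_d)=\frac{d}{dt}\Lambda(\lambda;v_1,\dots,v_d)-\sum_j\Lambda(\lambda;v_1,\dots,\cL v_j,\dots,v_d).
\end{equation}

\section{Short-time estimates for solutions}\label{sec:shorttime}

In this section and the next, $u$ is a smooth solution of mean zero on $J=[0,T]$, $T\le1$, with $\sup_J\|u\|_{H^{1/2}}\le R$. Implicit constants may depend on $f$, $\alpha$ and $R$. We extend $u$ to $[0,1]$ as a free solution, so that $\cL u=1_J\,\partial_xf(u)$. Define
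\[
b_K=\sup_{t\in J}\|u_K(t)\|_2,\qquad B_N=\sum_{K\ge N/(2k+4)^2}b_K,\qquad h(t)=1+\sum_K\|u_K(t)\|_\infty .
\]
On $[0,1]$ we have $\|u_K\|_2\le b_K\lesssim K^{-1/2}$ and $\|u_K\|_\infty\lesssim1$.

Expand $f(u)$ into products of frequency pieces, and place the highest one in $L^2$. This gives
\begin{equation}\label{eq:product}
\|P_Kf(u)\|_2\lesssim\sum_{K'\ge K/(2k+4)}\|u_{K'}\|_2\Big(1+\sum_{K''\le K'}\|u_{K''}\|_\infty\Big)^k .
\end{equation}
In particular,
\begin{equation}\label{eq:forcing}
\begin{aligned}
\|P_Kf(u)\|_2&\lesssim h^kK^{-1/2}&&\text{for all }K,\\
\|P_Kf(u)\|_2&\lesssim h^kB_N&&\text{for }K\ge N/(2k+4).
\end{aligned}
\end{equation}

Fix $N$. For $t\in I\in\cI_N$ and $K\le N$, we define the step functions
\[
H(t)=\frac1{|I|}\int_Ih^k,\qquad\beta_K(t)=\sup_I\|u_K\|_\infty,\qquad\gamma_K(t)=\Big(\frac1{|I|}\int_I\|u_K\|_\infty^4\Big)^{1/4},
\]
and
\[
\beta=\sum_{K\le N}\beta_K,\qquad\gamma=N^{-1/4}\sum_{K\le N}K^{1/2}\gamma_K .
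\]

\begin{lemma}\label{lem:moments}
For every $p<\infty$, uniformly in $N$,
\[
\|h\|_{L^p(0,1)}+\|H\|_{L^p(0,1)}+\|\beta\|_{L^p(0,1)}+\|\gamma\|_{L^4(0,1)}\lesssim_p1 .
\]
\end{lemma}

\begin{proof}
We may assume $p\ge4$. The bracket in \eqref{eq:product} is $O(\log(2K'))$, so $\|P_Kf(u)\|_2\lesssim K^{-3/8}$. By \eqref{eq:KT}, $\|u_K\|_{L^4L^\infty}\lesssim K^{-1/8}$. Interpolating with $\|u_K\|_\infty\lesssim1$ gives $\|u_K\|_{L^pL^\infty}\lesssim K^{-1/(2p)}$. This is summable in $K$ and proves the bound for $h$. The bound for $H$ follows by Jensen's inequality.

Now we insert \eqref{eq:forcing} into \eqref{eq:KT} and obtain an estimate without loss:
\begin{equation}\label{eq:sharp}
\|\gamma_K\|_{L^4}=\|u_K\|_{L^4L^\infty}\lesssim K^{-1/4}.
\end{equation}
Thus $\|\gamma\|_{L^4}\lesssim\sum_{K\le N}(K/N)^{1/4}\lesssim1$.

By the equation and \eqref{eq:sharp},
\[
\|\partial_tu_K\|_{L^4L^\infty}\lesssim K^{\alpha+1}K^{-1/4}+K\|h^{k+1}\|_{L^4}\lesssim K^{\alpha+3/4}.
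\]
On each $I\in\cI_N$ we have
\[
\beta_K^4\le\frac1{|I|}\int_I\|u_K\|_\infty^4\,dt+4\int_I\|u_K\|_\infty^3\|\partial_tu_K\|_\infty\,dt .
\]
Multiplying by $|I|$ and summing over $I$ gives $\|\beta_K\|_{L^4}^4\lesssim K^{-1}+(K/N)^\alpha$. Since $\beta_K\lesssim1$, it follows that
\[
\|\beta_K\|_{L^p}\lesssim(K^{-1}+K/N)^{1/p}.
\]
The sum over $K\le N$ is bounded uniformly in $N$.
\end{proof}

The next estimate handles the resonant interactions. For a block with $d\ge5$, set
\[
\cJ(\cB)=\sup_{y\in\R^d}\int_J\int_\T\prod_{j=1}^d\big|P_{N_j}^{\iota_j}u(t,x+y_j)\big|\,dx\,dt .
\]

\begin{proposition}\label{prop:five}
For $5\le d\le k+2$ and every $N$,
\[
\sum_{\cB:\,N_1=N}N_5\,\cJ(\cB)\lesssim(T+N^{-\alpha})^{1/2}B_N^2 .
\]
\end{proposition}

\begin{proof}
Let $v_j$ denote the translated factors. For $I\in\cI_N$, put
\[
\cJ_I=\frac1{|I|}\int_I\int_\T\prod_j|v_j|\,dx\,dt .
\]
The bounds below do not depend on the translations. Since $N_j|I|\le1$, \eqref{eq:forcing} gives
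\[
\|v_j\|_{Y(I)}\lesssim HB_N\quad(j=1,2),\qquad\|v_j\|_{Y(I)}\lesssim HN_j^{-1/2}\quad(j\ge3).
\]
By Lemma \ref{lem:linear}, we obtain for $i\in\{1,2\}$ and $j\ge3$
\begin{align}
|I|^{-1/2}\|v_iv_j\|_{L^2_IL^2}&\lesssim H^2B_NN_j^{-1/2}&&\text{if }N_j\le\rho^{-3}N_i,\label{eq:avbil}\\
|I|^{-1/4}\|v_j\|_{L^4_IL^\infty}&\lesssim HN^{-1/4}&&\text{if }N_j\sim N.\label{eq:avlin}
\end{align}
There are $O(1)$ choices of $N_2$ and of the signs. We distinguish three cases.

\textbf{Case A:} $N_3\le\rho^{-3}N_2$. Apply \eqref{eq:avbil} to $v_1v_5$ and $v_2v_3$, and estimate the other factors in $L^\infty_IL^\infty$:
\[
N_5\cJ_I\lesssim H^4B_N^2\,(N_5/N_3)^{1/2}\beta_{N_4}\prod_{j\ge6}\beta_{N_j}.
\]
For fixed $N_4$, the sums over $N_5\le N_4$ and $N_3\ge N_4$ are geometric. The sum over all blocks in this case is therefore $\lesssim B_N^2H^4\beta^{d-4}$.

\textbf{Case B:} $N_3>\rho^{-3}N_2$ and $N_5\le\rho^{-3}N_1$. Apply \eqref{eq:avbil} to $v_1v_5$. Place $v_2$ in $L^\infty_IL^2$ and $v_3,v_4$ in $L^4_IL^\infty$, using \eqref{eq:avlin} for $v_3$:
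\[
N_5\cJ_I\lesssim H^3B_N^2\,N_5^{1/2}N^{-1/4}\gamma_{N_4}\prod_{j\ge6}\beta_{N_j}.
\]
The sum over these blocks is $\lesssim B_N^2H^3\gamma\beta^{d-5}$.

\textbf{Case C:} $N_5>\rho^{-3}N_1$. Then $\rho^{-3}N\le|\xi_j|\le\rho N$ for $j\le5$. At least three of these five frequencies have the same sign, so $|\xi_1+\dots+\xi_5|\ge N/10$ by \eqref{eq:rho}. Hence $d\ge6$ and $N_6\sim N$. Place $v_1,v_2$ in $L^\infty_IL^2$ and apply \eqref{eq:avlin} to $v_3,\dots,v_6$:
\[
N_5\cJ_I\lesssim H^4B_N^2\prod_{j\ge7}\beta_{N_j}.
\]
The sum over these blocks is $\lesssim B_N^2H^4\beta^{d-6}$.

Let $\tilde J$ be the union of the intervals in $\cI_N$ which meet $J$. Then $|\tilde J|\le T+N^{-\alpha}$. The left-hand side in the proposition is bounded by a multiple of
\[
B_N^2\int_{\tilde J}(H+\beta)^d(1+\gamma)\,dt\le B_N^2\,|\tilde J|^{1/2}\,\|(H+\beta)^d\|_{L^4}\|1+\gamma\|_{L^4}.
\]
Lemma \ref{lem:moments} completes the proof.
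\end{proof}

\section{Energy estimates}\label{sec:energy}

\subsection{Division by the resonance function}
In \cite{Schippa}, the symmetrized multiplier of a quartic form is bounded by a multiple of the resonance function. For more than four frequencies there is a remainder, and we show that it has the size of the fifth largest frequency. Related decompositions appear in \cite{KS} and, for cubic Schr\"odinger equations, in \cite{IT}.

\begin{lemma}\label{lem:division}
Let $\phi$ be controlled by $m$. On every block,
\[
\Psi_\phi=\lambda\Omega+\mu,\qquad\lambda\in\cS(m(N_1)N_1^{-\alpha}),\qquad\mu\in\cS(m(N_1)N_5),
\]
with $\mu=0$ if $d\le4$. Moreover, there is $\varepsilon>0$ such that $|\Omega|\gtrsim N_1^\alpha N_3$ on every block with $N_4\le\varepsilon N_3$.
\end{lemma}

\begin{proof}
Put $\eta=\sum_{j\ge5}\xi_j$. We choose $0<\varepsilon_2\ll\varepsilon_1\ll1$, depending on $k$ and $\alpha$.

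\textbf{Case 1:} $N_4\le\varepsilon_1N_1$. On the block,
\begin{equation}\label{eq:Q}
\Psi_\phi=(\xi_3+\xi_4)Q_\phi+r_\phi,
\end{equation}
where
\[
Q_\phi=\phi[\xi_3,-\xi_4]-\phi[\xi_1,-\xi_2],\qquad r_\phi=-\eta\,\phi[\xi_1,-\xi_2]+\sum_{j\ge5}\phi(\xi_j).
\]
By \eqref{eq:divided}, $Q_\phi\in\cS(m(N_1))$ and $r_\phi\in\cS(m(N_1)N_5)$.

The function $Q_\omega$ is continuous on $\R^4$ and homogeneous of degree $\alpha$. It has no zeros on the set
\[
\{\xi_4=0,\quad\xi_1+\xi_2+\xi_3=0,\quad\xi_1\xi_2\ne0\}.
\]
Indeed, for $\xi_3=0$ it equals $-\omega'(\xi_1)$. For $\xi_3\ne0$ it equals $\xi_3^{-1}\sum_{j\le3}\omega(\xi_j)$, which is non-zero because $\omega$ is strictly superadditive on $(0,\infty)$. On the block, $(\xi_1,\dots,\xi_4)/N_1$ lies within $O(\varepsilon_1)$ of a fixed compact subset of this set. Hence $|Q_\omega|\gtrsim N_1^\alpha$ if $\varepsilon_1$ is small. We take $\lambda=Q_\phi/Q_\omega$ and $\mu=r_\phi-\lambda r_\omega$.

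The last assertion of the lemma follows from \eqref{eq:Q} with $\phi=\omega$, on choosing $\varepsilon\le\varepsilon_1$ small.

\textbf{Case 2:} $N_4>\varepsilon_1N_1$ and $N_5\ge\varepsilon_2N_1$. By \eqref{eq:Psi} we can take $\lambda=0$.

\textbf{Case 3:} $N_4>\varepsilon_1N_1$ and $N_5<\varepsilon_2N_1$. Then $\xi_1,\dots,\xi_4$ are comparable in size and do not all have the same sign. If three of them have the same sign, superadditivity gives $|\Omega|\gtrsim N_1^{\alpha+1}$. We take $\lambda=\Psi_\phi/\Omega$ and $\mu=0$.

Otherwise, denote the four frequencies by $x,z,-y,-y'$, with $x,y,z,y'>0$. Put $y''=x+z-y=y'-\eta$, which is positive and comparable to $N_1$. Then
\[
\Psi_\phi=-(x-y)(z-y)\tilde Q_\phi+\tilde r_\phi,
\]
where
\begin{gather*}
\tilde Q_\phi=\int_0^1\!\!\int_0^1\phi''\big(y+\tau(x-y)+\tau'(z-y)\big)\,d\tau\,d\tau',\\
\tilde r_\phi=-\eta\,\phi[y',y'']+\sum_{j\ge5}\phi(\xi_j).
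\end{gather*}
The argument of $\phi''$ lies in the convex hull of $x,y,z,y''$, so it is positive and comparable to $N_1$. Therefore $\tilde Q_\phi\in\cS(m(N_1)/N_1)$, $\tilde r_\phi\in\cS(m(N_1)N_5)$ and $\tilde Q_\omega\gtrsim N_1^{\alpha-1}$. We take $\lambda=\tilde Q_\phi/\tilde Q_\omega$ and $\mu=\tilde r_\phi-\lambda\tilde r_\omega$.
\end{proof}

\subsection{Propagation of frequency localized energies}
For $\sigma\ge1$ and a frequency $L$, let
\[
m_L(\xi)=\Big(\frac{\xi^2}{\xi^2+L^2}\Big)^\sigma,\qquad\mathcal E_L(u)=\sum_\xi m_L(\xi)|\hat u(\xi)|^2 .
\]
The function $\phi(\xi)=\xi m_L(\xi)$ is controlled by $m_L$, uniformly in $L$.

\begin{proposition}\label{prop:energy}
In the setting of Section \ref{sec:shorttime}, for all $M\ge1$, all $L$ and all $t\in J$,
\[
|\mathcal E_L(u(t))-\mathcal E_L(u_0)|\lesssim_\sigma(TM^2+M^{-1/2})\sum_Nm_L(N)B_N^2 .
\]
\end{proposition}

\begin{proof}
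Write $m=m_L$. The monomial $u^{d-1}$ in $f$ contributes to $\frac d{dt}\mathcal E_L(u)$ a constant multiple of
\[
\sum_{\xi_1+\dots+\xi_d=0}\phi(\xi_d)\prod_j\hat u(\xi_j)=\frac1d\sum_{\xi_1+\dots+\xi_d=0}\Psi_\phi(\xi)\prod_j\hat u(\xi_j).
\]
This vanishes for $d\le2$. By symmetry, it suffices to bound the sum over all blocks of
\[
\Big|\int_0^t\Lambda(\Psi_\phi;v_1,\dots,v_d)\,dt'\Big|,\qquad v_j=P_{N_j}^{\iota_j}u .
\]
We fix $N_1=N$. There are $O(\log^k(2N))$ such blocks. Symbols are removed by \eqref{eq:separation}.

Suppose first that $N\le M$. Use \eqref{eq:Psi}, and place $v_1,v_2$ in $L^2$ and the other factors in $L^\infty$. The contribution is
\[
\lesssim TN\log^k(2N)\,m(N)B_N^2\lesssim TM^2m(N)B_N^2 .
\]

For $N>M$ we write $\Psi_\phi=\lambda\Omega+\mu$ as in Lemma \ref{lem:division}. By Proposition \ref{prop:five}, the terms with $\mu$ contribute
\[
\lesssim(T^{1/2}+M^{-1/2})\,m(N)B_N^2 .
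\]
To the terms with $\lambda\Omega$ we apply \eqref{eq:NF}. The boundary terms contribute
\[
\lesssim N^{-\alpha}\log^k(2N)\,m(N)B_N^2\lesssim M^{-1/2}m(N)B_N^2 .
\]
In the remaining terms, $\|\cL v_j\|_2\lesssim Nh^kB_N$ for $j=1,2$ by \eqref{eq:forcing}, and $\|\cL v_j\|_\infty\lesssim N_jh^{k+1}$ for $j\ge3$. The sum over $N_j\le N$ of the latter bound is $\lesssim Nh^{k+1}$. Each other factor with index $j\ge3$ is placed in $L^\infty$, and summing over its frequency gives a factor $h$. By Lemma \ref{lem:moments}, these terms contribute
\[
\lesssim N^{1-\alpha}m(N)B_N^2\int_Jh^{2k}\,dt\lesssim T^{1/2}m(N)B_N^2 .
\]
Since $T^{1/2}\le TM^2+M^{-2}$, the claim follows by summing over $N$.
\end{proof}

\subsection{Conclusion of Proposition \ref{prop:propagation}}
Let $a$ be $\sigma$-admissible, and put $X=\sum_Na(N)b_N^2$. This is finite because $u$ is smooth. We have $b_L^2\lesssim_\sigma\sup_J\mathcal E_L(u)$. Admissibility and Young's inequality for sequences give
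\[
\sum_La(L)m_L(N)\lesssim_\sigma a(N),\qquad\sum_Na(N)B_N^2\lesssim_{\sigma,k}X .
\]
Apply Proposition \ref{prop:energy} with $M=T^{-2/5}$, multiply by $a(L)$ and sum over $L$. This yields
\[
X\le C_\sigma'\|u_0\|_{H^a}^2+C(f,\alpha,\sigma,R)\,T^{1/5}X,
\]
where $C'_\sigma$ depends only on $\sigma$. For small $T$ the last term is absorbed. Adding back the conserved mean proves Proposition \ref{prop:propagation}.\qed

\section{Differences of solutions}\label{sec:differences}

Let $\alpha=1$, and let $u,\tilde u$ be solutions as in Proposition \ref{prop:uniqueness}. Their time derivatives are bounded in $H^{-4/3}$. So they are defined at every time, and their frequency pieces are Lipschitz in time. They have the same mean, which we subtract.

We work on $J=[0,T]$ with $T\le\min(1,T_1)$. Implicit constants may depend on $f$ and on the norms of $u,\tilde u$ in $L^\infty H^{2/3}$, but not on $T$. Since $H^{2/3}$ is an algebra, \eqref{eq:KT} gives
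\begin{equation}\label{eq:basic}
\|u_K\|_{L^\infty_JL^2}+\|P_Kf(u)\|_{L^\infty_JL^2}\lesssim K^{-2/3},\qquad\|u_K\|_{L^4_JL^\infty}\lesssim K^{-5/12},
\end{equation}
and likewise for $\tilde u$.

Each of $\partial_xu$, $\partial_x\tilde u$ and $u-\tilde u$ solves an equation of the form
\begin{equation}\label{eq:linearized}
\cL z=\partial_x(gz),\qquad g=p(u,\tilde u),
\end{equation}
where $p$ is a real polynomial determined by $f$. The product is defined on $H^{2/3}\times H^{-1/3}$.

\subsection{A Strichartz estimate on longer time intervals}
Time intervals of length $N^{-1}$ lead to a loss of $1/8$ of a derivative in $L^4$, and hence to the threshold $s=3/4$. We lengthen the intervals with a truncated version of Tao's gauge transform \cite{Tao}. An untruncated gauge transform was used for \eqref{eq:gBO} in \cite{MR}.

\begin{lemma}\label{lem:gauge}
Let $z\in L^\infty(J,H^{-1/3})$ be a real solution to \eqref{eq:linearized} of mean zero, with $\|z_K\|_{L^\infty_JL^2}\lesssim K^{1/3}$ for all $K$. Then
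\[
\|P_N(gz)\|_{L^\infty_JL^2}\lesssim N^{1/3},\qquad\|z_N\|_{L^4(J\times\T)}\lesssim N^{1/3+1/13}.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, let $g^{(r)}=p(u_{\le r},\tilde u_{\le r})$. By \eqref{eq:basic}, the functions $u_{\le r}$ and $\tilde u_{\le r}$ are uniformly bounded, and
\begin{gather*}
\|g-g^{(r)}\|_{L^\infty L^2}\lesssim r^{-2/3},\qquad\|g-g^{(r)}\|_{L^4L^\infty}\lesssim r^{-5/12},\\
\|\partial_xg^{(r)}\|_{L^4L^\infty}\lesssim r^{7/12}.
\end{gather*}
Fix a large constant $C$ and put $z'=z_{\le CN}$. Then $\|z'\|_2\lesssim N^{1/3}$. For $K>CN$, the Fourier supports show that
\begin{equation}\label{eq:hh}
P_N(gz_K)=P_N\big((g-g^{(K/C)})z_K\big).
\end{equation}
By Bernstein's inequality from $L^1$ to $L^2$, the $L^2$-norm of \eqref{eq:hh} is $\lesssim N^{1/2}K^{-1/3}$. Summing over $K>CN$ and adding $P_N(gz')$ proves the first estimate.

Since $z$ is real, it suffices to prove the second estimate for $Z=P_N^+z$. Set $r=N^{12/13}$ and $g^\flat=g^{(r)}$. On positive frequencies $\cL=\partial_t+i\partial_x^2$, so
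\[
(\partial_t+i\partial_x^2)Z=g^\flat\partial_xZ+G,
\]
where
\[
G=\partial_xP_N^+\big((g-g^\flat)z'\big)+[\partial_xP_N^+,g^\flat]z'+\sum_{K>CN}\partial_xP_N^+(gz_K).
\]
The kernel of $\partial_xP_N^+$ has a bounded first absolute moment. So the commutator has norm $\lesssim\|\partial_xg^\flat\|_\infty$ on $L^2$. For the last sum we use \eqref{eq:hh} again, now with the $L^4L^\infty$-bound. We obtain
\[
\|G\|_{L^4L^2}\lesssim N^{1/3}\big(Nr^{-5/12}+r^{7/12}\big)+N\sum_{K>CN}K^{-1/12}\lesssim N^{1/3+8/13}.
\]

Let $c(t)$ be the mean of $g^\flat(t)$, and let $\Phi$ be the primitive of $(g^\flat-c)/2$ with mean zero. Then $V=e^{i\Phi}Z$ solves
\begin{equation}\label{eq:V}
\big(\partial_t+i\partial_x^2-c(t)\partial_x\big)V=e^{i\Phi}\Big(G+\big(i\Phi_t-\Phi_{xx}-i\Phi_x^2-ic\Phi_x\big)Z\Big).
\end{equation}
Here $c$ and $\Phi_x$ are bounded, and $\|\Phi_{xx}\|_{L^4L^\infty}\lesssim r^{7/12}$.

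To estimate $\Phi_t$, write $\partial_tu_{\le r}=\partial_xq$ with $q=Du_{\le r}+(f(u))_{\le r}$. By \eqref{eq:basic},
\[
\|q\|_{L^\infty L^2}\lesssim r^{1/3},\qquad\|q\|_{L^4L^\infty}\lesssim r^{7/12}.
\]
Let $p_1=(\partial_1p)(u_{\le r},\tilde u_{\le r})$. It is bounded, and $\|\partial_xp_1\|_2\lesssim r^{1/3}$. The derivative $\partial_tg^\flat$ is the sum of
\[
p_1\partial_xq=\partial_x(p_1q)-q\,\partial_xp_1
\]
and an analogous term for $\tilde u$. Removing the mean and taking the primitive maps $L^1$ into $L^\infty$. Hence
\[
\|\Phi_t\|_{L^4L^\infty}\lesssim r^{7/12}+r^{2/3}\lesssim N^{8/13}.
\]

Thus the right-hand side of \eqref{eq:V} has norm $\lesssim N^{1/3}\tau^{-1}$ in $L^4_JL^2$, where $\tau=N^{-8/13}$. A time dependent translation removes the term $c(t)\partial_x$ and changes none of the norms. Divide $J$ into $O(\tau^{-1})$ intervals of length at most $\tau$. On each we apply Lemma \ref{lem:L4} and H\"older's inequality in time. Summing the fourth powers gives
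\[
\|Z\|_{L^4(J\times\T)}^4=\|V\|_{L^4(J\times\T)}^4\lesssim\tau^{1/2}\big(\tau^{-1}N^{4/3}+\tau^3N^{4/3}\tau^{-4}\big)\lesssim N^{4/3+4/13}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniqueness}}
As in \cite{MT1,MT2}, we measure the difference with one derivative less than the solutions. It suffices to show that $u=\tilde u$ on $J$ if $T$ is small in terms of the norms of $u$ and $\tilde u$, since the argument can then be iterated.

Suppose that $u\ne\tilde u$ on $J$. Let $z$ be the constant multiple of $u-\tilde u$ for which
\begin{equation}\label{eq:normalized}
\sup_K\,\sup_{t\in J}K^{-1/3}\|z_K(t)\|_2=1 .
\end{equation}
Then $z(0)=0$, and $z$ solves \eqref{eq:linearized}.

Fix $L$ and put $\phi(\xi)=\xi\chi(\xi/L)^2$, which is controlled by $1$. Expand $g$ into monomials in
\[
\frac d{dt}\|z_L\|_2^2=-2\int_\T gz\,\partial_xP_L^2z\,dx
\]
and symmetrize in the two factors $z$. The constant term of $g$ drops out. Decomposing in frequency, we find that $L^{-2/3}\|z_L(t)\|_2^2$ is bounded by a multiple of the sum of
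\begin{equation}\label{eq:term}
L^{-2/3}\Big|\int_0^t\Lambda(\mu;v_1,\dots,v_d)\,dt'\Big|,\qquad\mu=\phi(\xi_i)+\phi(\xi_{i'}),
\end{equation}
over all blocks, with boundedly many terms for each block. Here $i<i'$, the factors $v_i,v_{i'}$ are frequency pieces of $z$, and the other factors are pieces of $u$ or $\tilde u$. The expansion converges because $\sum_K\|u_K\|_\infty\lesssim1$, and likewise for $\tilde u$. We may assume that $N_i\sim L$ or $N_{i'}\sim L$, since otherwise $\mu=0$. In particular $N_1\gtrsim L$.

Put $\nu_j=N_j^{1/3}$ for $j\in\{i,i'\}$, and $\nu_j=N_j^{-2/3}$ otherwise. By \eqref{eq:basic} and Lemma \ref{lem:gauge}, applied to $z$, $\partial_xu$ and $\partial_x\tilde u$,
\begin{equation}\label{eq:nu}
\|v_j\|_{L^\infty L^2}+N_j^{-1}\|\cL v_j\|_{L^\infty L^2}\lesssim\nu_j,\qquad\|v_j\|_{L^4(J\times\T)}\lesssim N_j^{1/13}\nu_j .
\end{equation}

If $i'\ge3$, then $\mu\in\cS(A)$ with $A=L$. If $(i,i')=(1,2)$, then $N_1\sim L$, and \eqref{eq:divided} gives $\mu\in\cS(A)$ with $A=N_3$. In both cases $AN_iN_{i'}\lesssim LN_1N_3$. Therefore
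\begin{equation}\label{eq:Theta}
L^{-2/3}A\prod_j\nu_j\prod_{j\ge3}N_j^{1/2}\lesssim N_3\,\theta,\qquad\theta:=\Big(\frac L{N_1}\Big)^{1/3}\prod_{j=3}^dN_j^{-1/6}.
\end{equation}
The sum of $\theta$ over all blocks with $N_1\gtrsim L$ is bounded uniformly in $L$. By H\"older's and Bernstein's inequalities, the left-hand side of \eqref{eq:Theta} bounds $L^{-2/3}|\Lambda(\mu;v_1,\dots,v_d)|$ at each time, up to a constant.

Let $M\ge1$, and let $\varepsilon$ be as in Lemma \ref{lem:division}.

\textbf{Case A:} $N_1\le M$. By \eqref{eq:Theta}, the term \eqref{eq:term} is $\lesssim TM\theta$.

\textbf{Case B:} $N_1>M$ and $N_4\le\varepsilon N_3$. This includes $d=3$. By \eqref{eq:Psi} and Lemma \ref{lem:division}, $\lambda=\mu/\Omega$ belongs to $\cS(A/(N_1N_3))$. We apply \eqref{eq:NF}. By \eqref{eq:Theta}, the boundary terms are $\lesssim\theta/N_1$. By \eqref{eq:nu}, replacing $v_j$ with $\cL v_j$ costs a factor $N_j\le N_1$. Hence \eqref{eq:term} is $\lesssim(M^{-1}+T)\theta$.

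In the remaining cases $N_1>M$ and $N_4\sim N_3$. We use Bernstein's inequality only for $j\ge5$. Then \eqref{eq:Theta} bounds \eqref{eq:term} by a multiple of
\begin{equation}\label{eq:four}
\theta\,\sup_y\int_J\int_\T\prod_{j=1}^4\nu_j^{-1}|v_j(t,x+y_j)|\,dx\,dt .
\end{equation}

\textbf{Case C:} $N_3\le\rho^{-3}N_2$. On each interval $I\cap J$ with $I\in\cI_{N_1}$, \eqref{eq:nu} gives $\|v_j\|_{Y(I\cap J)}\lesssim\nu_j$. Apply \eqref{eq:bilinear} to $v_1v_3$ and $v_2v_4$. Each of the $O(TN_1+1)$ intervals contributes $O(N_1^{-1})$ to the integral. Thus \eqref{eq:four} is $\lesssim(T+M^{-1})\theta$.

\textbf{Case D:} $N_3>\rho^{-3}N_2$. Now $N_1\sim N_2\sim N_3\sim N_4$. By the $L^4$-estimate in \eqref{eq:nu}, the expression \eqref{eq:four} is
\[
\lesssim N_1^{4/13}\theta\lesssim N_1^{4/13-1/3}\Big(\frac L{N_1}\Big)^{1/3}\prod_{j=5}^dN_j^{-1/6}.
\]
Since $4/13-1/3=-1/39$, the sum over these blocks is $\lesssim M^{-1/39}$.

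Altogether,
\[
\sup_L\,\sup_{t\in J}L^{-2/3}\|z_L(t)\|_2^2\lesssim TM+M^{-1/39}.
\]
Choosing $M$ large and then $T$ small contradicts \eqref{eq:normalized}.\qed

\end{document}
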